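\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newtheorem*{question*}{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Vanishing cycles for smoothings of anticanonical cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Milnor fibre of an $n$-dimensional isolated complete intersection singularity has homology in degree $n$. So does the Milnor fibre of any smoothing of a non-rational isolated Gorenstein singularity. For rational Gorenstein singularities this can fail. We prove that it holds, in every dimension, for the anticanonical cone over a Fano manifold, and more generally for every semi-quasi-homogeneous Gorenstein singularity whose volume form has weight one. For each smoothing we find a vanishing cycle on which the volume form has non-zero period, and we read off the order of that period from the semi-universal deformation. No assumption is made on the obstructions to deforming the singularity. Higher weights are allowed if $T^1$ has a gap, and an example shows that this hypothesis cannot be omitted. The case of an arbitrary non-terminal Gorenstein singularity is not settled here.
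\end{abstract}
\maketitle

\section{Introduction}

Let $(X,0)$ be an isolated Gorenstein singularity of dimension $n\geq 2$, and $\pi:(\cX,0)\to(\C,0)$ a smoothing, with Milnor fibre $M$. Write $\mu_\pi$ for the rank of $H_n(M)$. If $X$ is a hypersurface, or more generally a complete intersection, it is classical that $\mu_\pi>0$ (see \cite{Lo}). If $X$ is not rational, the same inequality follows from Steenbrink's description \cite{St2} of the geometric genus as a Hodge number of $M$. These two results cover all Gorenstein surfaces.

In higher dimension there are many rational Gorenstein singularities which are not complete intersections. Their deformations may be obstructed, and they may have several smoothing components. It can even happen that $\mu_\pi=0$ (Example \ref{grass}). That example is a terminal singularity, which leaves the following.

\begin{question*}
Suppose the isolated Gorenstein singularity $(X,0)$ is not terminal. Is $\mu_\pi>0$ for every smoothing $\pi$? Does a generator of the dualizing sheaf have a non-zero period on $M$?
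\end{question*}

The second part matters for degenerations of Calabi--Yau manifolds, since a local cycle with non-zero period cannot bound in the compact fibre. The first singularities to consider are those obtained by contracting a Fano divisor in a Calabi--Yau manifold. For $n=3$ the divisor is a del Pezzo surface, and the smoothings can be examined degree by degree. This was done by Gross \cite{Gr}, and Wuebben \cite{Wu1,Wu2} has recently used the resulting cycles and their periods to study global smoothability. Friedman and Laza \cite{FL} compare the deformations of a singularity with those of its crepant resolution. For large $n$ there is no list of Fano manifolds to examine, still less a list of smoothings of their cones.

We answer both parts of the Question for these singularities in all dimensions, and for a larger class which we now describe. Let
$$A=\C[x_1,\dots,x_N]/(f_1,\dots,f_m),\qquad \deg x_i=d_i>0,\quad \deg f_j=e_j,$$
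be a graded Gorenstein ring of dimension $n\geq2$, with $\gcd(d_i)=1$, such that $X_0=\Spec A$ has an isolated singularity. Give $dx_i$ the weight $d_i$, and let $w$ be the weight of a homogeneous generator of $\omega_A$. Thus $-w$ is the $a$-invariant of $A$. We say that $(X,0)$ is \emph{semi-quasi-homogeneous with leading part $X_0$} if it is defined by an ideal of $\C\{x\}$ whose initial forms (the terms of lowest weight) generate $(f_1,\dots,f_m)$. Let $T^1_{-k}$ be the space of first-order deformations of $X_0$ which perturb each $f_j$ by a form of degree $e_j-k$.

\begin{theorem*}[\ref{main}]
Let $(X,0)$ be semi-quasi-homogeneous with leading part $X_0$, and $w\geq1$. Assume that
\begin{enumerate}
\item[(a)] $T^1_{-k}=0$ for $0<k<w$;
\item[(b)] $w$ is less than the sum of the $n$ smallest weights $d_i$.
\end{enumerate}
Let $\pi$ be any smoothing of $X$, and $\Omega$ a generator of $\omega_{\cX/\C}$. Then there are a rational number $a>0$ and a vanishing $n$-cycle $\gamma_t$ such that
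$$\int_{\gamma_t}\Omega=c\,t^{w/a}+(\text{higher powers of }t),\qquad c\neq0 .$$
In particular $\mu_\pi>0$, and $\exp(2\pi i\,w/a)$ is an eigenvalue of the monodromy on $H_n(M)$.
\end{theorem*}

Conditions (a) and (b) are automatic when $w=1$. The number $a$ is given by formula (\ref{slope}).

\begin{corollary*}[\ref{fano}]
Suppose a normal singularity has a resolution whose exceptional set is a Fano divisor $E$, smooth and with normal bundle $K_E$. Then every smoothing has a vanishing cycle with non-zero period. In particular, no Milnor fibre is a rational homology ball.
\end{corollary*}

We do not answer the Question for all non-terminal singularities, even when $n=3$. The argument needs the leading part to have an isolated singularity, and Example \ref{furu} shows that its main step fails without this.

Section 2 treats graded deformations. If the volume form on the general fibre is exact, Hodge theory lets us glue local Euler vector fields at infinity, and the resulting derivation trivializes the family. The passage from exactness of the volume form to an Euler derivation has a local precedent for Gorenstein surfaces in \cite{Wa}. Section 3 extracts a non-trivial graded deformation from an arbitrary smoothing, using Pinkham's theory \cite{Pi}. A rescaling of the same kind occurs in the work of Sun \cite{Su} and Odaka \cite{Od} on bubbling of K\"ahler metrics. The Theorem is proved in Section 4, and Section 5 gives examples.

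\section{Deformations of negative weight}

We use the Hodge theory of $V$-manifolds, that is, varieties which are locally quotients of manifolds by finite groups. A divisor $D$ has \emph{$V$-normal crossings} if it is locally the quotient of a normal crossing divisor. The sheaf of invariant logarithmic $p$-forms is denoted $\widetilde\Omega^p(\log D)$.

\begin{theorem}[Deligne, Steenbrink; {\cite[\S1]{St1}}]\label{hodge}
Let $Z$ be a projective $V$-manifold and $D$ a divisor with $V$-normal crossings. The hypercohomology of $\widetilde\Omega^\bullet(\log D)$ is $H^*(Z-D,\C)$, and the spectral sequence with $E_1^{pq}=H^q(Z,\widetilde\Omega^p(\log D))$ degenerates at $E_1$.
\end{theorem}

Let $u$ be a variable of degree $1$. Consider a positively graded algebra $B$, flat over $\C[u]$, with $B/uB=A$. Put $V=\Spec B$, and let $W$ be the fibre $u=1$. The relative dualizing module has a generator $\Omega$ of weight $w$.

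The set $\Sigma\subset V$ where $u$ is not smooth is closed and $\C^*$-stable, and meets $X_0$ only at the vertex. Hence $\dim\Sigma\leq1$. It follows that $W$ has isolated singularities, and that the Gorenstein varieties $V$ and $W$ are normal. Write $W^\circ$ for the smooth locus of $W$.

\begin{proposition}\label{graded}
Suppose $w\geq1$, and that $B/u^wB\cong A[u]/(u^w)$ as a graded deformation of $A$. If the class of $\Omega$ in $H^n(W^\circ,\C)$ is zero, then $B\cong A[u]$ as a graded deformation of $A$.
\end{proposition}

We begin by describing logarithmic forms on the compactification $\operatorname{Proj}B=W\cup E$, where $E=\operatorname{Proj}A$. Choose finitely many homogeneous elements $h\in B$ of positive degree which vanish on $\Sigma$, such that the affine open sets $V_h$ cover $X_0-\{0\}$. Let $Z_h=V_h/\C^*$ be the corresponding open sets of $\operatorname{Proj}B$. They cover $E$ and avoid the singular points of $W$.

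\begin{lemma}\label{log}
Each $Z_h$ is a $V$-manifold, on which $E$ has $V$-normal crossings. Restriction to $u=1$ identifies the relative $p$-forms of weight zero on $V_h$ over $\C[u]$ with $H^0(Z_h,\widetilde\Omega^p(\log E))$.
\end{lemma}

\begin{proof}
Let $r=\deg h$ and $H=\{h=1\}\subset V$. The action map $\C^*\times H\to V_h$ is an \'etale $\mu_r$-cover, and $Z_h=H/\mu_r$. So $H$ is smooth, and $z=u|_H$ defines a smooth divisor. The group $\mu_r$ acts freely off that divisor, and freely at its general points because $\gcd(d_i)=1$.

Take local coordinates $z,y_1,\dots,y_{n-1}$ on $H$, and the coordinate $\lambda$ on $\C^*$. Then $u=\lambda z$, so relative forms satisfy $dz=-z\,d\lambda/\lambda$. The relative $1$-forms of weight zero therefore have basis $d\lambda/\lambda,dy_1,\dots,dy_{n-1}$ over $\mathcal O_H$. On $u=1$ this basis becomes $-dz/z,dy_1,\dots,dy_{n-1}$. Take exterior powers and $\mu_r$-invariants.
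\end{proof}

\begin{proof}[Proof of Proposition \ref{graded}]
Resolve the singular points of $W$, with normal crossing exceptional divisor $G$. This gives a projective $V$-manifold $Z\to\operatorname{Proj}B$, and $Z-D=W^\circ$ for $D=E+G$.

Since $w\geq1$, the singularity $X_0$ is rational \cite{Fl,Wat}. The $\C^*$-action moves each singular point of $W$ arbitrarily close to the vertex, so those points are rational too \cite{El}. Thus $\Omega|_W$ extends to a regular form on $Z-E$.

Use the given trivialization to extend the Euler derivation of $A$ to a $\C[u]$-linear derivation $\delta$ of $B/u^wB$, of degree zero. A homogeneous generator of the dualizing module is unique up to a scalar. So $\Omega$ is, modulo $u^w$, the pullback of a generator of $\omega_A$, and
$$d(\iota_\delta\Omega)\equiv w\,\Omega\pmod{u^w}.$$
Here $d$ is the relative differential. As $V_h$ is affine and smooth over $\C[u]$, we may lift $\delta$ to a relative vector field $\delta_h$ of degree zero on $V_h$. Put
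$$\sigma_h=\tfrac1w\,\iota_{\delta_h}\Omega .$$
The forms $\sigma_h-\sigma_{h'}$ and $\Omega-d\sigma_h$ have weight $w$ and are divisible by $u^w$. By Lemma \ref{log}, their restrictions to $W$ are logarithmic along $E$.

Cover $Z$ by the $Z_h$ together with $Z_0=Z-E$, and put $\sigma_0=0$. With $\alpha,\beta$ running over this cover, the forms
$$\Omega-d\sigma_\alpha,\qquad \sigma_\alpha-\sigma_\beta$$
constitute, with the usual signs, a \v Cech cocycle of total degree $n$ for the complex
$$F^{n-1}=\bigl[\widetilde\Omega^{n-1}(\log D)\to\widetilde\Omega^{n}(\log D)\bigr].$$
On $W^\circ$ it differs from $\Omega$ by the coboundary of $(\sigma_\alpha)$. Its image in $H^n(W^\circ,\C)$ is therefore zero. By Theorem \ref{hodge}, the map $\mathbb H^n(Z,F^{n-1})\to H^n(W^\circ,\C)$ is injective. So the class of the cocycle vanishes, and so does its image in $H^1(Z,\widetilde\Omega^{n-1}(\log D))$. Hence there are algebraic logarithmic forms $\tau_\alpha$ such that the $\sigma_\alpha+\tau_\alpha$ glue to an $(n-1)$-form $\sigma$ on $W^\circ$.

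Define a vector field $\theta$ on $W^\circ$ by $\iota_\theta\Omega=w\sigma$. Extend it by the $\C^*$-action to a relative vector field of degree zero on $V-X_0-\Sigma$. By Lemma \ref{log}, on $V_h$ it equals $\delta_h$ plus $u^w$ times a regular relative vector field. So $\theta$ is regular on $V-\Sigma$, and by normality it is a derivation of $B$. It has degree zero, kills $u$, and induces the Euler derivation on $A$.

The finite-dimensional space $B_k$ is filtered by the $\theta$-stable subspaces $u^iB_{k-i}$. The successive quotients are the $A_{k-i}$, on which $\theta$ acts by the distinct scalars $k-i$. Therefore
$$A'_k=\{b\in B_k:\theta b=kb\}$$
maps isomorphically onto $A_k$. Since $\theta$ is a derivation, $A'=\bigoplus A'_k$ is a subalgebra, and $B=A'[u]$.
\end{proof}

\section{Reduction to the graded case}

Let $\pi:(\cX,0)\to(\C,0)$ be a deformation of $X$, with parameter $t$. Let $R$ be the local ring of $\cX$, and $\Omega$ a generator of $\omega_{\cX/\C}$. For a set $I$ of $n$ indices, put $d_I=\sum_{i\in I}d_i$ and write
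$$dx_I=h_I\,\Omega .$$
The function $h_I$ is regular where $\pi$ is smooth, hence everywhere by normality. At a point where $\pi$ is smooth, some $h_I$ is non-zero.

\begin{lemma}\label{gr}
Give $t$ a rational weight $a>0$. Suppose $\widehat R=\C[[x,t]]/(F_1,\dots,F_m)$, where all terms of $F_j$ have weight at least $e_j$. Suppose the parts $g_j$ of weight $e_j$ define a flat deformation $C=\C[x,t]/(g_j)$ of $A$ over $\C[t]$. Then:
\begin{enumerate}
\item The graded ring of the weight filtration on $\widehat R$ is $C$.
\item Each $h_I$ has weight at least $d_I-w$. Its class in degree $d_I-w$ of $C$ is $dx_I/\Omega_C$, where $\Omega_C$ is a homogeneous generator of $\omega_{C/\C[t]}$ independent of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $C$ is positively graded, $t$ is a non-zero-divisor, and $C/tC=A$ is a domain. So $C$ is a domain of dimension $n+1$. It surjects onto $\gr\widehat R$, which has the same dimension. This proves (1).

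Choose a positive integer $q$ with $qa\in\Z$, and form the extended Rees algebra
$$\mathcal R=\bigoplus_{k\in\Z}\widehat R_{\geq k/q}\,\eta^{-k}.$$
Its quotients by $\eta$ and by $\eta-1$ are $C$ and $\widehat R$. It is a flat Gorenstein family in the parameters $\eta$ and $\eta^{-qa}t$, so its relative dualizing module is graded and commutes with base change. By the graded Nakayama lemma, a homogeneous generator of $\omega_{C/\C[t]}$ lifts to a generator $\Omega'$ of degree $qw$. The quotient of $\eta^{-qd_I}dx_I$ by $\Omega'$ is an element of $\mathcal R$ of degree $q(d_I-w)$. Setting $\eta=1$ and $\eta=0$ proves (2) for the generator $\Omega'|_{\eta=1}$. The given $\Omega$ differs from that generator by a unit, whose initial form is a non-zero constant.
\end{proof}

We recall the equivariant form of the semi-universal deformation.

\begin{theorem}[Pinkham \cite{Pi}, Rim \cite{Ri}]\label{versal}
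Choose a homogeneous basis of $T^1$, and give the dual coordinate $s_\nu$ the weight $k_\nu$ if the corresponding basis vector lies in $T^1_{-k_\nu}$. The formal semi-universal deformation of $X_0$ can be written as
$$\Phi_j(x,s)=0\quad(1\leq j\leq m)\qquad\text{over}\quad\C[[s]]/J,$$
where $\Phi_j$ is homogeneous of weight $e_j$, and $J$ is generated by homogeneous series. Every $\C^*$-equivariant formal deformation of $X_0$ is equivariantly isomorphic to its pullback by an equivariant map.
\end{theorem}

The weights $k_\nu$ may have either sign, and a smoothing of $X$ need not be equivariant. We first make it equivariant by adding a parameter.

\begin{lemma}\label{arc}
There are series $\varphi_\nu\in\C[[t]]$, with $\varphi_\nu(0)=0$ whenever $k_\nu\geq0$, which annihilate the homogeneous elements of $J$, and such that
$$\widehat R\cong\C[[x,t]]/\bigl(\Phi_j(x,\varphi(t))\bigr)$$
as a $\C[[t]]$-algebra.
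\end{lemma}

\begin{proof}
Choose equations $F_j(x,t)$ for $\cX$ such that $F_j(x,0)$ has initial form $f_j$. Give $t$ an integer weight $b$ larger than every $e_j$. By Lemma \ref{gr}, the graded ring of $\widehat R$ is then $A[t]$. Hence the series
$$\eta^{-e_j}F_j(\eta^{d_1}x_1,\dots,\eta^{d_N}x_N,\eta^bt)$$
define a flat deformation of $X_0$ over $\C[[t,\eta]]$. It is equivariant when $t$ has weight $b$ and $\eta$ has weight $-1$.

By Theorem \ref{versal}, after an equivariant change of the coordinates $x$, this deformation is induced by series $s_\nu(t,\eta)$ of weight $k_\nu$ without constant term. Such a series has the form $\eta^{-k_\nu}\varphi_\nu(\eta^bt)$, with $\varphi_\nu(0)=0$ if $k_\nu\geq0$.

In a homogeneous series, each monomial in $x$ and $t$ occurs with at most one power of $\eta$. We may therefore put $\eta=1$ in the equations, in the coordinate change and its inverse, and in the homogeneous identities relating the two sets of equations. This gives the Lemma.
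\end{proof}

The substitution $s=\varphi(t)$ makes sense in any homogeneous series $P(x,s)$, although some $\varphi_\nu$ have constant terms. Indeed, fix a monomial in $x$ and $t$. Among the terms of $P$ which contribute to it, the exponents of the $s_\nu$ with $k_\nu\geq0$ are bounded by the exponent of $t$, and homogeneity then bounds the others.

\begin{lemma}\label{nonzero}
Suppose {\rm(b)} holds and $\pi$ is a smoothing. Then $\varphi_\nu\neq0$ for some $\nu$ with $k_\nu>0$.
\end{lemma}

\begin{proof}
Suppose not. Then every term of $\Phi_j(x,\varphi(t))$ has weight at least $e_j$ in the variables $x$ alone. In particular, the curve $x=0$ lies in $\Spec\widehat R$. Moreover Lemma \ref{gr} applies, with $C=A[t]$, for every weight $a>0$ of $t$. It shows that the restriction of $h_I$ to this curve vanishes in $t$ to order at least $(d_I-w)/a$. By (b) we have $d_I>w$, so letting $a\to0$ shows that all the $h_I$ vanish on the curve. But for a smoothing the $h_I$ have no common zero other than the origin.
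\end{proof}

We may now define
\begin{equation}\label{slope}
a=\max\left\{\frac{k_\nu}{\operatorname{ord}_t\varphi_\nu}\ :\ k_\nu>0,\ \varphi_\nu\neq0\right\}.
\end{equation}
Give $t$ the weight $a$. Every term of $\varphi_\nu$ then has weight at least $k_\nu$, with strict inequality if $k_\nu\leq0$. Let $\psi_\nu(t)=c_\nu t^{k_\nu/a}$ be the term of weight exactly $k_\nu$, with $c_\nu=0$ if there is none. Then $c=(c_\nu)$ is non-zero, and $c_\nu=0$ for $k_\nu\leq0$.

If $P(x,s)$ is homogeneous of weight $e$, all terms of $P(x,\varphi(t))$ have weight at least $e$, and its part of weight $e$ is the polynomial $P(x,\psi(t))$. Applied to $J$, this shows that $\psi(t)$ is an arc in the base of the semi-universal deformation. By homogeneity, so is $s_\nu=c_\nu u^{k_\nu}$. We obtain two flat graded deformations of $A$,
$$C=\C[x,t]/\bigl(\Phi_j(x,\psi(t))\bigr),\qquad
B=\C[x,u]/\bigl(\Phi_j(x,(c_\nu u^{k_\nu})_\nu)\bigr).$$
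Their fibres at $t=1$ and $u=1$ are the same affine variety
$$W=\{\Phi_j(x,c)=0\}\subset\C^N .$$
By Lemma \ref{gr}, $\gr\widehat R=C$. The ring of functions on $W$ has an increasing filtration with graded ring $A$, so its units are constant. Hence $\omega_W$ has a generator $\Omega_W$, unique up to a scalar.

\begin{proposition}\label{bubble}
If $w\geq1$ and {\rm(a)} holds, then $\Omega_W$ has a non-zero period on a compact $n$-cycle in $W^\circ$.
\end{proposition}

\begin{proof}
Let $k$ be the least $k_\nu$ with $c_\nu\neq0$. The equations of $B$ are
$$f_j+u^kp_j(x)\pmod{u^{k+1}},$$
where $(p_j)$ represents a non-zero element of $T^1_{-k}$. By (a), $k\geq w$, so $B$ is trivial modulo $u^w$.

If all periods vanished, Proposition \ref{graded} would give $B\cong A[u]$. Then $B$ would have a derivation of the form $\partial/\partial u+\sum_i u^i\xi_i$, where the $\xi_i$ are polynomial vector fields in $x$. Apply it to the equations, reduce modulo $(f_1,\dots,f_m,u^k)$, and take the coefficient of $u^{k-1}$. The result is
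$$k\,p_j+\xi_{k-1}(f_j)=0\quad\text{in }A,\qquad 1\leq j\leq m.$$
This says that $(p_j)$ is zero in $T^1$, a contradiction.
\end{proof}

\section{Periods on the Milnor fibre}

\begin{theorem}\label{main}
Let $(X,0)$ be semi-quasi-homogeneous with leading part $X_0$. Suppose $w\geq1$ and that {\rm(a)} and {\rm(b)} hold. Let $\pi$ be a smoothing, $\Omega$ a generator of $\omega_{\cX/\C}$, and $a$ as in {\rm(\ref{slope})}. Then some vanishing $n$-cycle has as its period a convergent Puiseux series in $t$ of order exactly $w/a$. Consequently $\mu_\pi>0$, and $\exp(2\pi i\,w/a)$ is an eigenvalue of the monodromy on $H_n(M)$.
\end{theorem}

\begin{proof}
Replace the formal coordinates $x_i$ of Lemma \ref{arc} by elements of $R$ which agree with them modulo a high power of the maximal ideal. This changes neither the weight filtration nor its graded ring $C$. So $\cX$ has convergent equations $G_j(x,t)$ with initial forms $\Phi_j(x,\psi(t))$, and these forms generate the initial ideal.

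Choose a positive integer $q$ with $qa\in\Z$, and substitute
$$x_i=\eta^{qd_i}y_i,\qquad t=\eta^{qa}.$$
The functions $\eta^{-qe_j}G_j$ are holomorphic in $(y,\eta)$ on a neighbourhood of $\C^N\times\{0\}$. They define a family $\mathcal W$ whose fibre at $\eta=0$ is $W$. It is flat, because the relations among the initial forms lift to relations among the $G_j$. For small $\eta\neq0$, the substitution identifies the part of the fibre lying in any fixed ball with an open subset of the Milnor fibre over $t=\eta^{qa}$.

By flatness, $\mathcal W$ is smooth over the $\eta$-disc along $W^\circ$. Near a point of $W^\circ$ choose $I$ such that $dy_I$ does not vanish. For $\eta\neq0$,
$$\eta^{-qw}\,\Omega=\frac{dy_I}{\eta^{-q(d_I-w)}\,h_I}.$$
By Lemma \ref{gr}(2), the denominator is holomorphic at $\eta=0$, where it equals $dy_I/\Omega_W$ for a suitable normalization of $\Omega_W$. So $\eta^{-qw}\Omega$ is a holomorphic relative form near $W^\circ$, which restricts there to $\Omega_W$.

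Let $\gamma\subset W^\circ$ be the cycle of Proposition \ref{bubble}. The family is differentiably trivial near the compact support of $\gamma$, so $\gamma$ extends to a continuous family of cycles $\gamma_\eta$. The function
$$P(\eta)=\int_{\gamma_\eta}\eta^{-qw}\,\Omega$$
is holomorphic, and $P(0)\neq0$. Viewing $\gamma_\eta$ in the Milnor fibre, we get
$$\int_{\gamma_\eta}\Omega=t^{w/a}\,P(t^{1/qa}).$$
Since $\Omega$ is closed on the fibres, the class of $\gamma_\eta$ in $H_n(M,\C)$ is non-zero.

The periods of $\Omega$, as germs of functions of $t$, form a quotient of $H_n(M,\C)$ on which the monodromy acts by analytic continuation. A linear combination of the finitely many branches of the series above isolates its terms with exponent congruent to $w/a$ modulo $\Z$. This is a non-zero eigenvector with eigenvalue $\exp(2\pi i\,w/a)$.
\end{proof}

\begin{corollary}\label{fano}
Let $(X,0)$ be a normal singularity of dimension $n\geq2$. Suppose it has a resolution $Y$ whose exceptional set is a smooth Fano divisor $E$, contracted to $0$, with normal bundle $K_E$. Then the conclusions of Theorem \ref{main} hold, with $w=1$, for every smoothing of $X$.
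\end{corollary}

\begin{proof}
By Kodaira vanishing, $A=\bigoplus_{k\geq0}H^0(E,-kK_E)$ is Cohen--Macaulay. Its canonical module is $\bigoplus_k H^0(E,K_E-kK_E)$, which is free on a generator of degree $1$. Its spectrum is smooth off the vertex.

Also $H^1(E,-kK_E)=0$ for $k\geq0$. The theorem on formal functions then shows that the first higher direct image of $\mathcal O_Y(-kE)$ vanishes for $k\geq0$. So the filtration of $\mathcal O_{X,0}$ by order of vanishing along $E$ has graded ring $A$. Lifting homogeneous generators of $A$ exhibits $X$ as semi-quasi-homogeneous with leading part $\Spec A$ and $w=1$.
\end{proof}

\begin{corollary}
Consider a flat proper family over a disc, with smooth general fibre $\overline X_t$ and trivial relative dualizing sheaf. Suppose the special fibre has a singular point satisfying the hypotheses of Theorem \ref{main}, with Milnor fibre $M$. Then the map $H_n(M,\Q)\to H_n(\overline X_t,\Q)$ is non-zero.
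\end{corollary}

\begin{proof}
Apply the Theorem to a global generator $\Omega$. A cycle with non-zero period does not bound in $\overline X_t$.
\end{proof}

\section{Examples}

\begin{example}
Let $E$ be a Fano threefold whose singularities are terminal cyclic quotients. Its canonical class generates each local class group, so the anticanonical cone is smooth off the vertex. By Kawamata--Viehweg vanishing the cone is Gorenstein, with $w=1$. Theorem \ref{main} applies to this fourfold singularity, whatever its codimension, and to every singularity having it as leading part.
\end{example}

\begin{example}\label{grass}
Condition (a) cannot be omitted. Let $E$ be a smooth hyperplane section of the Grassmannian $G=G(2,5)\subset\mathbb P^9$, and $X$ the affine cone over $E$. Then $n=6$ and $w=4$, so (b) holds. The cone over $G$ is the total space of a smoothing of $X$, with Milnor fibre $G-E$.

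The even Betti numbers of $G$ are $1,1,2,2,2,1,1$, those of $E$ are $1,1,2,2,1,1$, and neither variety has odd cohomology. By the Lefschetz theorems $H^6(G)\to H^6(E)$ is surjective, hence bijective. Thus $H^6_c(G-E,\Q)=0$, and $\mu_\pi=0$. The first-order term of this smoothing lies in $T^1_{-1}$.
\end{example}

\begin{example}\label{furu}
Proposition \ref{graded} is false if $X_0$ may have a non-isolated singularity, even for $w=1$. Furushima \cite{Fu} found a normal singular hyperplane section $E$ of the quintic del Pezzo threefold $V_5\subset\mathbb P^6$ with $V_5-E\cong\C^3$. The homogeneous coordinate ring of $V_5$ is a graded deformation of the anticanonical ring of $E$. It is non-trivial, since $V_5$ is not a cone. But its general fibre is $\C^3$, on which every volume form is exact.
\end{example}

\end{document}
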